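\documentclass[onecolumn,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\mathbb{E}_\theta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Master equation for coarse grained occupation numbers in finite disordered lattices: validity down to the level spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large a weakly disordered lattice must be for its coarse grained momentum occupation numbers to obey the golden rule master equation. We consider Anderson models with $\Omega=L^d$ sites, $d\ge2$, disorder strength $\lambda$ and an analytic band without any assumed symmetry. For a random twist of the boundary conditions we prove that the error of the master equation is at most a power of $\lambda+1/(\lambda^2\Omega)$. The bound holds for every initial state that is independent of the disorder, at each time up to a diverging number of relaxation times, and on time average over arbitrarily long intervals. We also prove that the equation fails if $\lambda^2\Omega$ stays bounded. Thus it is the number of sites, and not the linear size, that has to exceed the mean free path. For any fixed twist, periodic boundary conditions included, $L\gg\lambda^{-(d+1)/d}$ suffices. As an application we obtain the Boltzmann diffusion coefficient from the Kubo formula of such small samples.
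\end{abstract}

\maketitle

\section{Introduction}

Rate equations for momentum occupation numbers are the usual starting point for transport calculations in weakly disordered conductors. Bartsch, Steinigeweg and Gemmer \cite{BSG} constructed such an equation directly on a finite lattice. They summed the occupation numbers over grains in momentum space and truncated a projection operator expansion at second order. For the Anderson model this gave a collision term of relaxation time form and an energy dependent diffusion coefficient. The accuracy of the truncation was left open. Rigorous derivations of the corresponding Boltzmann equation exist (see App.~\ref{app-lit}). As far as we know, they all require a sample that is infinite or larger than the mean free path $\lambda^{-2}$, which in three dimensions means $\Omega\gg\lambda^{-6}$ sites. In a smaller sample an electron crosses the lattice many times between collisions and keeps meeting the same impurities, so the dispersive decay behind those derivations is lost. On physical grounds one nevertheless expects the disorder to mix the modes once the golden rule width exceeds the level spacing \cite{AG}, that is, once
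\[
g:=\lambda^2\Omega\gg1 .
\]

In this paper we prove that $g\to\infty$ is necessary and sufficient for the master equation of Ref.~\cite{BSG} in the Anderson model, provided the twist of the boundary conditions is random. No logarithmic factor is lost, and the error is bounded by a power law. We use the scheme of Black, Drogin and Hern\'andez \cite{BDH}, in which an $\ell^4$ bound on the Green function closes the equations for averaged resolvents. Their bound is proved on tori of side $\lambda^{-100}$, and it loses factors that diverge as $\lambda\to0$. This would be fatal when $g$ grows slowly. We replace it by two arguments. One is a downward induction on moments of the Green function, which loses no such factor. The other obtains the $\ell^4$ bound from the equidistribution of the discrete momenta on energy shells, by counting quadruples of modes.

The paper proceeds as follows. Sec.~\ref{sec-tools} collects the tools for disorder averages. In Sec.~\ref{sec-model} we specify the model and the grains and state the two main results. The master equation is derived in Sec.~\ref{sec-der}, and its breakdown for bounded $g$ in Sec.~\ref{sec-fail}. Sec.~\ref{sec-diff} treats the diffusion coefficient. Standard facts on the geometry of the band are listed in App.~\ref{app-geo}.

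\section{Resolvent approach to disorder averages}\label{sec-tools}

Let $\hbar=1$, $0<\lambda\le1$, and let $H=H_0+\lambda V$ act on $\ell^2((\mathbb Z/L\mathbb Z)^d)$. Here $H_0$ is translation invariant, with plane wave eigenstates $|k\rangle$ and energies $\varepsilon_k$. The site energies are $V_x=\varphi(\xi_x)$, where the $\xi_x$ are independent standard normal variables, $\varphi$ is Lipschitz, $\E V_x=0$ and $\E V_x^2=1$. This includes the Gaussian and the box distribution.

A function $\beta(k)$ is identified with the operator diagonal in $|k\rangle$, and $\tau=\Omega^{-1}\operatorname{tr}$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm with respect to the disorder, and $|\cdot|_r$ for the $\ell^r$ norm of a vector in the site basis. Positive constants $c,C$ may change from line to line. They never depend on $\lambda$, $L$, time or the initial state.

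Put $G(z)=(H-z)^{-1}$ and $u_x(z)=|\im G_{xx}(z)|$. Row $x$ and column $x$ of $G(z)$ both have squared $\ell^2$ norm $u_x(z)/|\im z|$. With $\partial_x=\partial/\partial V_x$ one has $\partial_xG=-\lambda G|x\rangle\langle x|G$. Disorder averages of products of resolvents and functions of $k$ are diagonal in $k$.

The first tool is Gaussian concentration \cite{Pisier}: for $p\ge2$,
\begin{equation}
\|X-\E X\|_p\le C\sqrt p\,\Big\|\Big(\sum_x|\partial_xX|^2\Big)^{1/2}\Big\|_p .\label{conc}
\end{equation}

The second is integration by parts in Stein's form \cite{CStein}. If $q(\xi)$ has mean zero and grows at most linearly, then $\tilde q(\xi)=e^{\xi^2/2}\int_\xi^\infty q(s)e^{-s^2/2}\dd s$ is bounded and $\E[qX]=\E[\tilde q\,\dd X/\dd\xi]$. The choice $q=\varphi$ gives $\E[V_xX]=\E[\tilde\varphi\varphi'\partial_xX]$, and in particular $\E[\tilde\varphi\varphi']=1$. The choice $q=\tilde\varphi\varphi'-1$ then gives
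\[
\E[V_xX]=\E[\partial_xX+\sigma_x\partial_x^2X],
\]
with $\sigma_x$ a bounded function of $\xi_x$. Let $G=G(z)$, $G'=G(z')$ and $B=GbG'$ with $b=b(k)$. Applying the last identity to $(H-z)G=1$ and $(H-z)B=bG'$ yields, for any constant $\vartheta$,
\begin{align}
(H_0-z-\lambda^2\vartheta)\,\E G&=1+\lambda^2\E[(Y-\vartheta)G],\label{one}\\
(H_0-z-\lambda^2\vartheta)\,\E B&=b\,\E G'+\lambda^2\E[(Y-\vartheta)B+\tilde YG'] .\label{two}
\end{align}
Here $Y$ and $\tilde Y$ are diagonal in the site basis, with entries
\[
Y_x=G_{xx}-2\lambda\sigma_xG_{xx}^2,\qquad
\tilde Y_x=B_{xx}\,[1-2\lambda\sigma_x(G_{xx}+G'_{xx})] .
\]
Since plane waves have constant modulus, $\E\,|(Y-\vartheta)^\dagger|k\rangle|_2^2=\|Y_0-\vartheta\|_2^2$, and likewise for $\tilde Y$.

The third tool is the pair of classical maximal theorems \cite{Garnett}. Let $a\ge2$, and let $\mathcal M$ be the Lebesgue measure of the set of real $E$ for which $|f(z)|>s$ somewhere in the cone $|\re z-E|\le a\im z$. Then
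\begin{equation}
\mathcal M\le a^C\,\frac{|\nu|}{s}\quad\text{if } f(z)=\int\frac{\dd\nu(x)}{x-z},\qquad
\mathcal M\le \frac{a^C}{s^2}\int|f(E)|^2\dd E\quad\text{if } f\in H^2 ,\label{max}
\end{equation}
where $|\nu|$ is the total variation and $H^2$ is the Hardy space of the upper half plane.

\section{The model, the grains and the master equation}\label{sec-model}

We study spinless fermions with one-particle Hamiltonian $H$ in dimension $d\ge2$. The band $\varepsilon(k)$ is real analytic on the Brillouin zone and has at least one nondegenerate local extremum. The cubic band $-2J\sum_i\cos k_i$ of Ref.~\cite{BSG} is an example. The modes are labelled by $k\in(2\pi\mathbb Z^d+\theta)/L$, where $\theta\in[0,2\pi)^d$ is the twist. We gauge the twist into $H_0$, so that $|k\rangle$ is the periodic plane wave with wave vector $k-\theta/L$ and $\varepsilon_k=\varepsilon(k)$. We treat two settings together, each with its own small parameter:
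\begin{align*}
\text{(R)}&\quad\theta\text{ uniformly distributed},&\delta&=\lambda+g^{-1},\\
\text{(F)}&\quad\theta\text{ fixed and arbitrary},&\delta&=\lambda+\lambda^{-2(d+1)}\Omega^{-2}.
\end{align*}
The average over $\theta$ is written $\Et$ and is void in (F). Setting (R) also describes an infinite crystal in which one disordered supercell is repeated periodically. In both settings $\delta\le1$ implies $g^{-1}\le\delta^{1/2}$ and $L^{-1}\le\delta^{1/(2d)}$.

A grain is a region $\kappa$ of the zone such that the $s$-neighbourhood of its boundary has volume at most $Cs$. A graining is a finite partition of the zone into grains. As observables we admit real functions with $|b|\le1$ that are Lipschitz or are the indicator $1_\kappa$ of a grain. If the initial many-body state has one-particle density matrix $\gamma$, the expectation of $\Omega^{-1}\sum_kb(k)a_k^\dagger a_k$ at time $t$ is
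\[
n_b(t)=\tau(\gamma\,b(t)),\qquad b(t)=e^{iHt}\,b\,e^{-iHt}.
\]
We use only that $\gamma$ is Hermitian, independent of $V$, and has $\|\gamma\|\le1$. The last property is the Pauli principle. In particular the state need not lie in the range of the projector of Ref.~\cite{BSG}.

With $\int\dd k$ normalized to one, define
\[
\rho_\beta(E)=\int\dd k\,\beta(k)\,\delta(E-\varepsilon(k)),\qquad \rho=\rho_1,\qquad
\bar\beta(E)=\frac{\rho_\beta(E)}{\rho(E)},\qquad\Gamma(E)=2\pi\lambda^2\rho(E).
\]
The master equation states that the occupation numbers relax at rate $\Gamma$ to their average over the energy surface. If that surface is cut into $m$ pieces of equal weight, the rate matrix is $\Gamma(E)(m^{-1}-\delta_{\kappa\kappa'})$. This is the matrix of Ref.~\cite{BSG}, with states counted per site. The resulting prediction for $n_b(t)$ is
\begin{equation}
n_b^{\rm ME}(t)=\tau(\gamma\,b_t),\qquad b_t=\bar b(\varepsilon)+e^{-\Gamma(\varepsilon)t}\,[\,b-\bar b(\varepsilon)\,].\label{ME}
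\end{equation}
At the finitely many critical values of $\varepsilon$ we set $b_t=b$.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every admissible $b$ there are $c,C>0$, depending only on $b$, the band and the distribution of $V_x$, such that in both settings and for all $\lambda,L,\gamma$}
\begin{align}
\Et\E\,|n_b(t)-n_b^{\rm ME}(t)|&\le C\delta^c\qquad\text{for }0\le t\le\lambda^{-2}\delta^{-c},\label{thma}\\
\Et\E\,\frac1T\int_0^T|n_b(t)-n_b^{\rm ME}(t)|\,\dd t&\le C\delta^c\qquad\text{for all }T>0.\label{thmb}
\end{align}

The modulus stands inside the averages, so the equation holds for most individual samples. For the converse, let $P=\sum_\kappa\int_\kappa\dd k\,\overline{1_\kappa}(\varepsilon(k))$. This is the long-time probability, according to Eq.~(\ref{ME}), of finding an electron in the grain from which it started.

\medskip\noindent
\textbf{Theorem 2.} \emph{There are $c,\lambda_0>0$ such that in setting (R), for $\lambda\le\lambda_0$, all $L$ and every graining,}
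\begin{equation}
\sum_\kappa\lim_{T\to\infty}\Et\E\,\frac1T\int_0^T[\,n_{1_\kappa}(t)-n^{\rm ME}_{1_\kappa}(t)\,]\,\dd t\ \ge\ \frac{c}{1+g}-P ,\label{thmc}
\end{equation}
\emph{where the term $\kappa$ refers to the initial state $\gamma=1_\kappa$.}

\medskip
For cubic grains of shrinking side, $P\to0$ by dominated convergence, because a regular energy surface has no atoms when $d\ge2$. Hence, in setting (R) and along any sequence with $\lambda\to0$, the error in Eq.~(\ref{thmb}) vanishes for every grain, uniformly in $T$ and $\gamma$, \emph{if and only if} $g\to\infty$. In three dimensions the condition reads $L\gg\lambda^{-2/3}$. For periodic boundary conditions Theorem 1 requires $L\gg\lambda^{-4/3}$. Both lengths lie far below the mean free path.

\section{Derivation of the master equation}\label{sec-der}

Let $\mathcal C$ be the set of critical values of $\varepsilon$. A function is called $N$-smooth if it and its derivatives up to a fixed large order, depending on $d$, are bounded by $N$. Parameters such as $N,K,R$ are at least $2$. We write
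\[
F_\beta(z)=\tau\Big(\frac{\beta}{\varepsilon-z}\Big),\qquad F^\infty_\beta(z)=\int\dd k\,\frac{\beta}{\varepsilon-z},
\]
and drop the index when $\beta=1$. We often use that $\tau(\beta)$ and $\int\beta\,\dd k$ differ by at most $CN/L$ for $N$-smooth $\beta$.

\subsection{Energy shells on a finite momentum lattice}

We first ask at which resolution $\eta\le1$ the discrete modes fill the energy surfaces evenly. Call $E$ \emph{$(\eta,N)$-bad for $\beta$} if $|F_\beta(z)-F_\beta^\infty(z)|>1/N$ for some $z$ with $|\im z|\ge\eta/N$ and $|\re z-E|\le N|\im z|$. We claim that, for $N$-smooth $\beta$,
\begin{equation}
\Et\,\big|\{E:\ E\text{ is $(\eta,N)$-bad for }\beta\}\big|\le N^C\delta_\eta^{\,c},\qquad
\delta_\eta=\begin{cases}(\Omega\eta)^{-1}&\text{in (R)},\\ \eta^{-d-1}\Omega^{-2}&\text{in (F)}.\end{cases}\label{equi}
\end{equation}
By Eq.~(\ref{max}) the left side is always at most $N^C$, so we may assume that $\delta_\eta$ is small. By complex conjugation it suffices to consider $\im z>0$.

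Let $\psi_R$ be the cutoff of App.~\ref{app-geo}, which removes the degenerate points of the band. The function $\beta(1-\psi_R)$ has discrete and continuous mass at most $CN(R^{-c}+R/L)$. By Eq.~(\ref{max}) it contributes at most $N^C(R^{-c}+R/L)$ to the measure of the bad set.

For the remaining part put $p_t(x)=\int\dd k\,\beta\psi_R\,e^{-it\varepsilon-ikx}$. Poisson summation gives
\[
F_{\beta\psi_R}(z)-F^\infty_{\beta\psi_R}(z)=i\int_0^\infty e^{izt}Z(t)\,\dd t,\qquad
Z(t)=\sum_{n\in\mathbb Z^d\setminus0}e^{in\theta}p_t(Ln).
\]
At most $C(1+t)^d/\Omega$ terms have $L|n|\le C(1+t)$. Each is bounded by the dispersive estimate (\ref{disp}), and the other terms decay rapidly. Therefore
\[
\Et|Z(t)|^2=\sum_{n\ne0}|p_t(Ln)|^2\le\frac{(NR)^C}{\Omega}\quad\text{in (R)},\qquad
|Z(t)|\le\frac{(NR)^C(1+t)^{d/2}}{\Omega}\quad\text{in (F)}.
\]
These are the classical lattice point arguments of Kendall and Hlawka \cite{KH}. By Plancherel's theorem, the squared $L^2$ norm of the difference on the line $\im z=\eta/(2N)$ has mean at most $(NR)^C\delta_\eta$. The second bound in Eq.~(\ref{max}), applied above that line, gives a contribution $(NR)^C\delta_\eta$. Since $L^{-1}\le\delta_\eta^{1/(2d)}$, choosing $R$ as a small power of $1/\delta_\eta$ proves Eq.~(\ref{equi}).

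A small set of energies contains few modes, in the following sense. Let $\eta\le N^{-C}$, and let $\mathcal B$ be a subset of the band that contains all energies within $1/N$ of $\mathcal C$. Suppose that $|F-F^\infty|\le1/N$ at $E+i\eta$ for the other energies $E$ of the band, which we call good. For those, Eq.~(\ref{Finf}) gives $\pi^{-1}\im F(E+i\eta)\ge\rho(E)-C/N$. The left side has total integral one. By Eq.~(\ref{vol}) its integral over all energies that are not good is thus at most $C(|\mathcal B|^c+1/N)$. A mode farther than $\eta$ from every good energy contributes at least $1/(2\Omega)$ to this integral. Hence
\begin{equation}
\text{the fraction of modes farther than $\eta$ from every good energy is at most } C(|\mathcal B|^c+1/N).\label{modes}
\end{equation}

\subsection{Moments of the Green function}

This subsection uses no property of the band. Consider $X=\eta\,G(z)\beta G(z')$ with $|\beta|\le1$ and $\eta\le|\im z|,|\im z'|$, and put $U_x=\max(u_x(z),u_x(z'))$. Then $|X_{xy}|^2\le U_xU_y$, and row $x$ and column $x$ of $X$ have squared norm at most $U_x/\eta$. For $r\ge2$ and $q\ge1$, Jensen's inequality gives
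\[
\Big(\sum_x|X_{x0}|^r\Big)^q\le\Big(\frac{U_0}{\eta}\Big)^{q-1}\sum_x|X_{x0}|^2(U_xU_0)^{q(r-2)/2}
\le\eta^{1-q}\sum_x|X_{x0}|^2\,(U_0^n+U_x^n),
\]
where $n=q(r-1)-1$. By translation invariance $\E\sum_x|X_{x0}|^2U_x^n=\E\sum_y|X_{0y}|^2U_0^n$. Thus
\begin{equation}
\E\,\big|X|0\rangle\big|_r^{rq}\le2\eta^{-q}\,\E U_0^{q(r-1)} .\label{transport}
\end{equation}
Fix $E$ and let $\mu_p(\eta)=\sup_{y\ge\eta}\|G_{00}(E+iy)\|_p$. With $z_j=E+i2^j\eta$ we have $G(z_0)=-i\sum_{j\ge0}2^j\eta\,G(z_j)G(z_{j+1})$. Applying Eq.~(\ref{transport}) to each term and summing the geometric series gives
\begin{equation}
\Big\|\,\big|G(E\pm i\eta)|0\rangle\big|_r\Big\|_{rq}\le C_r\,\eta^{-1/r}\mu_{q(r-1)}(\eta)^{(r-1)/r},\label{lr}
\end{equation}
with a constant independent of $q$.

Now suppose that $|F(E+i\eta)|\le A$ for all $\eta\ge\eta_0$, where $1\le A\le1/\lambda$. We claim that there is a constant $C_0$ such that
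\begin{equation}
\mu_p(\eta)\le2A\,\big(1+C_0\,pA\lambda^2/\eta\big)\qquad\text{for }\eta\ge\eta_0,\ p\ge4 .\label{apriori}
\end{equation}
Since $|\partial_\eta G_{00}|\le|G_{00}|/\eta$, the function $\eta|G_{00}(E+i\eta)|$ is nondecreasing, a fact familiar from random matrix theory. It is therefore enough to show $\mu_p(\eta_p)\le2A$ at $\eta_p=\max(\eta_0,C_0pA\lambda^2)$. This is trivial when $p$ is so large that $\eta_p\ge1$, and we descend from $2p$ to $p$.

The bound for $2p$, together with $\eta_{2p}\le2\eta_p$ and monotonicity, gives $\mu_{2p}(\eta)\le4A$ for $\eta\ge\eta_p$. In particular $\|Y_0\|_2\le CA$. Eq.~(\ref{one}) with $\vartheta=0$ and the Cauchy--Schwarz inequality yield
\[
|\E G_{00}|\le A+\lambda^2\Big(\frac A\eta\Big)^{1/2}\|Y_0\|_2\Big(\frac{\E u_0}{\eta}\Big)^{1/2}\le A+\frac{CA}{C_0}.
\]
Moreover
\begin{equation}
\sum_x|\partial_xG_{00}|^2=\lambda^2\sum_x|G_{0x}G_{x0}|^2\le\lambda^2\,\big|G|0\rangle\big|_4^2\,\big|G^\dagger|0\rangle\big|_4^2 .\label{grad}
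\end{equation}
Eqs.~(\ref{conc}) and (\ref{lr}), with $r=4$ and $q=p/2$, now give
\[
\|G_{00}-\E G_{00}\|_p\le C\,(p\lambda^2/\eta)^{1/2}\mu_{3p/2}(\eta)^{3/2}\le CA/\sqrt{C_0}.
\]
For large $C_0$ the two bounds add up to at most $2A$. This completes the induction and proves Eq.~(\ref{apriori}).

We also need that the Green function is concentrated near the energy shell. Let $\eta=|\im z|$ and $y_k^2=\E|G|k\rangle|_2^2=|\im\E G_{kk}|/\eta$. Eq.~(\ref{one}) with $\vartheta=0$ gives
\[
\eta y_k^2\le\frac{\eta}{|\varepsilon_k-z|^2}+\frac{\lambda^2\|Y_0\|_2\,y_k}{|\varepsilon_k-z|}.
\]
Solving for $y_k$, and using translation invariance and $GG^\dagger=G^\dagger G$, we find
\begin{equation}
\Omega\,\E|\langle k|G|0\rangle|^2=y_k^2\le\frac{(1+\lambda^2\|Y_0\|_2/\eta)^2}{|\varepsilon_k-z|^2}.\label{shell}
\end{equation}

\subsection{The $\ell^4$ norm of the Green function}\label{sec-l4}

Fix $N$ and an $N$-smooth real function $b$ with $|b|\le2$ and $\bar b=0$, so that $F_b^\infty=0$. We use parameters $N<N_1<R<N_2<N_3$, each a sufficiently large fixed power of its predecessor. We assume that $1/\delta$ exceeds a sufficiently large power of $N_3$. An exponent $C$ on one of these parameters never depends on the choice of the later ones. Put $\psi=\psi_R$ and
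\[
\mathcal Z(E_0)=\{z:\ |\re z-E_0|\le N\lambda^2,\ \ \lambda^2/N\le|\im z|\le N\lambda^2\}.
\]
An energy $E_0$ in the band is now called good if the following conditions hold.
\begin{enumerate}
\item[(i)] Its distance from $\mathcal C$ exceeds $1/N$.
\item[(ii)] It is not $(\lambda^2,N_3)$-bad for any of the functions $1$, $b$ and $\psi e^{ikx}$, where $x\in\mathbb Z^d$ and $|x|\le N_2^2$.
\item[(iii)] $|F_{1-\psi}|\le N_1^{-1/2}$ on $\mathcal Z(E_0)$.
\end{enumerate}
By Eq.~(\ref{equi}) for (ii), and Eqs.~(\ref{max}) and (\ref{vol}) for (iii), the remaining energies of the band have mean measure at most $C/N$. By Eq.~(\ref{modes}), the mean fraction of modes farther than $\lambda^2$ from every good energy is at most $CN^{-c}$.

Fix $\theta$ and a good $E_0$, and let $z\in\mathcal Z(E_0)$. By (ii) and Eq.~(\ref{Finf}), the bound (\ref{apriori}) applies with $A=N^C$ and $\eta_0=\lambda^2/N$. Thus each fixed moment of $G_{00}(z)$ is at most $N^C$. For $f=G(z)|0\rangle$, Eq.~(\ref{lr}) gives
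\begin{equation}
\lambda^2\E|f|_4^4+\lambda^2\E|f|_6^6+\lambda^4\E|f|_2^4\le N^C.\label{crude}
\end{equation}
We have to show that the first term is in fact small.

Let $\eta_1=N_1\lambda^2$, and let $\Pi$ project onto the modes in
\[
S=\{k:\ |\varepsilon_k-E_0|\le\eta_1,\ \psi(k)\ge1/2\}.
\]
For $k\notin S$, either $2(1-\psi)\ge1$ or $|\varepsilon_k-z|^{-2}\le8/[(\varepsilon_k-E_0)^2+\eta_1^2]$. Eq.~(\ref{shell}) and (iii) therefore give
\begin{equation}
\lambda^2\E|f-\Pi f|_2^2\le N^C\lambda^2\Big[\frac{|\im F_{1-\psi}(z)|}{|\im z|}+\frac{\im F(E_0+i\eta_1)}{\eta_1}\Big]\le N^CN_1^{-1/2}.\label{off}
\end{equation}

To bound $\Pi f$ we use a counting argument of a type standard in discrete Fourier restriction theory. Let $r(q)$ be the number of $k\in S$ with $k+q\in S$. Then $Q=\sum_qr(q)^2$ is the number of triples in $S^3$ with $k_1-k_2+k_3\in S$. With $\hat f_k=\langle k|\Pi f\rangle$ we have
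\[
|\Pi f|_4^4=\Omega^{-1}\sum_q|c_q|^2,\qquad c_q=\sum_k\hat f_{k+q}\hat f_k^*.
\]
Both $|c_q|^2\le|f|_2^4$ and $|c_q|^2\le r(q)\sum_k|\hat f_{k+q}\hat f_k|^2$ hold. We use the first bound for the at most $Q^{1/3}$ values of $q$ with $r(q)>Q^{1/3}$, and the second otherwise. This gives
\begin{equation}
|\Pi f|_4^4\le2\,\Omega^{-1}Q^{1/3}|f|_2^4 .\label{restr}
\end{equation}

Next we estimate $Q$. Put $m(k)=\psi(k)\,\eta_1/[(\varepsilon(k)-E_0)^2+\eta_1^2]$, so that $1_S\le4\eta_1m$. Let $h(k)=\sum_xh_xe^{ikx}$ be a smooth cutoff, with values in $[0,1]$, that equals one for $|\varepsilon-E_0|\le1/N_2$ and vanishes for $|\varepsilon-E_0|\ge2/N_2$. Then $1_S\le h$, and
\[
\frac{Q}{\Omega^3}\le\frac{(4\eta_1)^3}{\Omega^3}\sum_{k_1,k_2,k_3}m(k_1)m(k_2)m(k_3)\,h(k_1-k_2+k_3)
\le(4\eta_1)^3\sum_{x\in\mathbb Z^d}|h_x|\,|m_x|^3,
\]
where $m_x=\tau(me^{ikx})$.

For $|x|\le N_2^2$, condition (ii) at the points $E_0\pm i\eta_1$ and the decay (\ref{curv}) give
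\[
|m_x|\le R^C(1+|x|)^{-(d-1)/2}+1/N_3 .
\]
As $3(d-1)>d$, the sum of $|m_x|^6$ over these $x$ is at most $R^C$. Also $\sum_x|h_x|^2=\int h^2\dd k\le N^C/N_2$. By the Cauchy--Schwarz inequality these $x$ contribute at most $R^CN_2^{-1/2}$ to the sum. For $|x|>N_2^2$ we have $|m_x|\le m_0\le N^C$ and $|h_x|\le C(N_2/|x|)^{2d+1}$, so the remaining $x$ contribute at most $N^C/N_2$. Hence
\[
Q\le(\Omega\lambda^2)^3R^CN_2^{-1/2}.
\]
Together with Eqs.~(\ref{crude}) and (\ref{restr}) this gives $\lambda^2\E|\Pi f|_4^4\le R^CN_2^{-1/6}\le1/N_1$.

Finally, H\"older's inequality gives $|f|_4^4\le|f|_4^3\,|\Pi f|_4+|f|_6^3\,|f-\Pi f|_2$. Averaging and inserting Eqs.~(\ref{crude}) and (\ref{off}), we arrive at
\begin{equation}
\lambda^2\,\E\big|G(z)|0\rangle\big|_4^4\le N^CN_1^{-1/4}\qquad\text{for }z\in\mathcal Z(E_0).\label{l4}
\end{equation}

\subsection{Averaged resolvents}

We keep the assumptions of Sec.~\ref{sec-l4}, and write $o$ for any quantity bounded by $N^CN_1^{-1/16}$. Let $\vartheta_0=F^\infty(E_0\pm i0)$, with the sign of $\im z$, and let
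\[
M_k(z)=(\varepsilon_k-z-\lambda^2\vartheta_0)^{-1}.
\]
Note that $|M_k(z)|\le1/|\im z|\le N\lambda^{-2}$ on $\mathcal Z(E_0)$.

Take first $\vartheta=\E G_{00}(z)$. Eqs.~(\ref{conc}), (\ref{grad}) and (\ref{l4}) give $\|Y_0-\vartheta\|_2=o$. The point $\tilde z=z+\lambda^2\vartheta$ satisfies $|\im\tilde z|\ge|\im z|$ and $|\tilde z-E_0|\le N^C\lambda^2$, so (ii) applies to it. For $|\beta|\le2$, Eq.~(\ref{one}) and the Cauchy--Schwarz inequality give
\[
|\tau(\beta\,\E G)-F_\beta(\tilde z)|\le2\lambda^2\|Y_0-\vartheta\|_2\Big(\frac{\im F(\tilde z)}{\im\tilde z}\Big)^{1/2}\Big(\frac{\E u_0}{|\im z|}\Big)^{1/2}=o .
\]
For $\beta=1$, condition (ii) and Eq.~(\ref{Finf}) show that $\vartheta=\vartheta_0+o$. For $\beta=b$ we use $F_b^\infty=0$. Thus
\begin{equation}
\|Y_0-\vartheta_0\|_2=o,\qquad\tau(b\,\E G(z))=o .\label{small}
\end{equation}

Now let $z,z'\in\mathcal Z(E_0)$ with $|z-z'|\ge\lambda^2/N$, and let $B=G(z)bG(z')$. Cyclicity of the trace and the resolvent identity give
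\[
\lambda^2\E B_{00}=\frac{\lambda^2}{z-z'}\,\tau\big(b\,[\E G(z)-\E G(z')]\big)=o .
\]
The derivatives are $\partial_xB_{00}=-\lambda(G_{0x}B_{x0}+B_{0x}G'_{x0})$. By Eq.~(\ref{transport}), $\E|\lambda^2B|0\rangle|_4^4\le N^C\lambda^{-2}$, and the same holds for $B^\dagger$. Eqs.~(\ref{conc}) and (\ref{l4}) then bound the variance of $\lambda^2B_{00}$ by $N^CN_1^{-1/8}$. Each fixed moment of $\lambda^2B_{00}$ is at most $N^C$, since $\lambda^2|B_{00}|\le2N\sqrt{u_0(z)u_0(z')}$. Therefore $\lambda^2\|\tilde Y_0\|_2=o$.

We insert this and Eq.~(\ref{small}) into Eqs.~(\ref{one}) and (\ref{two}) with $\vartheta=\vartheta_0$, and bound the remaining resolvents by their operator norm. If $N_1$ is a large enough power of $N$, we obtain for every $k$
\begin{equation}
\lambda^2\,|\E G(z)_{kk}-M_k(z)|\le\frac1N,\qquad
\lambda^4\,\big|\E[G(z)bG(z')]_{kk}-b(k)M_k(z)M_k(z')\big|\le\frac1N .\label{law}
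\end{equation}

\subsection{Relaxation in time}

Let $b$ be real and $K$-smooth, with $|b|\le2$ and $\bar b=0$. We claim that for $\delta\le K^{-C}$
\begin{equation}
\Et\,\frac1\Omega\sum_k\big|\E\,b(t)_{kk}-e^{-\Gamma(\varepsilon_k)t}b(k)\big|\le CK^{-c}\qquad\text{for }0\le t\le K\lambda^{-2}.\label{time}
\end{equation}
Let $W$ be a large power of $K$, and use Eq.~(\ref{law}) with $N=W^3$. Apart from a mean fraction $CK^{-c}$, every mode $k$ lies within $\lambda^2$ of a good energy $E_0$ whose distance from $\mathcal C$ is at least $1/K$. Fix such a mode. Then $|\vartheta_0|\le K^C$ by Eq.~(\ref{Finf}).

At $z=E_0+iW\lambda^2$, Eq.~(\ref{law}) gives $1-W\lambda^2\im\E G_{kk}\le K^C/W$. The left side is the mean expectation of $(H-E_0)^2/[(H-E_0)^2+W^2\lambda^4]$ in the state $|k\rangle$. So the mean spectral weight of $|k\rangle$ in the region $|H-E_0|>W\lambda^2/2$ is at most $K^C/W$.

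Define
\[
\phi_\eta(x)=\frac1\pi\int_{|E-E_0|\le W\lambda^2}\dd E\,\frac{\eta\,e^{-iEt}}{(x-E)^2+\eta^2}.
\]
We have $|\phi_\eta|\le1$. For $|x-E_0|\le W\lambda^2/2$, this function differs from $e^{-ixt-\eta t}$ by at most $C\eta/(W\lambda^2)$. With $\eta=\lambda^2/K$ it follows that
\[
\E\langle k|\phi_{2\eta}(H)^\dagger\,b\,\phi_\eta(H)|k\rangle=e^{-3\eta t}\,\E\,b(t)_{kk}+O(K^CW^{-1/2}).
\]
The left side is a double integral of $\im G(E'+2i\eta)\,b\,\im G(E+i\eta)$. The spectral parameters that occur in it are at least $\eta$ apart, so Eq.~(\ref{law}) replaces $G$ by $M_k$ with total error $CW^2/N$. Now $\im M_k(E+i\eta)$ is a Lorentzian of half width $\eta+\Gamma(E_0)/2$, centred at $x_k=\varepsilon_k-\lambda^2\re\vartheta_0$. Up to that error the left side therefore equals
\[
b(k)\,\phi_{2\eta+\Gamma(E_0)/2}(x_k)^*\,\phi_{\eta+\Gamma(E_0)/2}(x_k)=b(k)\,e^{-3\eta t-\Gamma(E_0)t}+O(K^C/W).
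\]
Since $\eta t\le1$ and $|\Gamma(E_0)-\Gamma(\varepsilon_k)|\,t\le K^C\lambda^2$, Eq.~(\ref{time}) follows.

To pass to individual samples, note that $\partial_xe^{-iHt}$ has trace norm at most $\lambda t$. Hence $|\partial_xn_b(t)|\le4\lambda t/\Omega$, and Eq.~(\ref{conc}) bounds the variance of $n_b(t)$ by $C(\lambda^2t)^2/g$. For the same $b$, $\delta$ and $t$, and every $\gamma$, we conclude that
\begin{equation}
\Et\E\,\big|\tau(\gamma\,b(t))-\tau(\gamma\,e^{-\Gamma t}b)\big|\le CK^{-c}.\label{quenched}
\end{equation}

\subsection{Grains and long times}

We now prove Theorem 1. We may assume that $\delta$ is small, and we take $K$ to be a small power of $1/\delta$. Let $b_K$ be the mollification of the admissible observable $b$ on the scale $1/K$. Then $|b-b_K|\le r_K$ for a $K^C$-smooth function $r_K$ with integral at most $C/K$. Let $\chi(E)\in[0,1]$ be a smooth cutoff that vanishes within $1/K$ of $\mathcal C$ and equals one beyond $2/K$. We decompose
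\[
b=a(\varepsilon)+b^\perp+r,\qquad a=\chi\,\overline{b_K},\qquad b^\perp=\chi(\varepsilon)\,b_K-a(\varepsilon),
\]
with $a=0$ outside the band. By App.~\ref{app-geo}, $a$ and $b^\perp$ are $K^C$-smooth. Also $|b^\perp|\le2$ and $\overline{b^\perp}=0$. Eq.~(\ref{ME}) becomes $b_t=a(\varepsilon)+e^{-\Gamma t}b^\perp+r_t$.

Both $|r|$ and $|r_t|$ are bounded by $r_K+(\chi\,\overline{r_K})(\varepsilon)+C[1-\chi(\varepsilon)]$. This function is $K^C$-smooth and has integral at most $CK^{-c}$. So the remainder contributes at most $CK^{-c}+K^C/L$ to $n_b$ and to $n_b^{\rm ME}$, at all times.

The part $a(H_0)$ is almost conserved. Expanding in the two eigenbases gives
\[
\tau([a(H)-a(H_0)]^2)\le(\sup|a'|)^2\lambda^2\tau(V^2).
\]
Since $a(H)$ is exactly conserved, the mean error due to this part is at most $K^C\lambda$, again at all times.

To $b^\perp$ we apply Eq.~(\ref{quenched}), with $K$ replaced by a large power $K_0$ of $K$. This proves Eq.~(\ref{thma}), and also Eq.~(\ref{thmb}) for $T\le T_0:=K_0\lambda^{-2}$.

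For longer times, regard $b^\perp(t)$ as vectors with scalar product $\tau(X^\dagger X')$. Their Gram kernel depends only on the time difference. The Schur test for this kernel gives, on any interval $I$ of length $T_0$,
\[
\frac1{T_0}\int_I|\tau(\gamma\,b^\perp(t))|^2\dd t\le\tau(\gamma^2)\,\frac2{T_0}\int_0^{T_0}|\tau(b^\perp b^\perp(s))|\,\dd s .
\]
On the support of $b^\perp$ we have $\Gamma\ge\lambda^2K^{-C}$. Eq.~(\ref{quenched}) with $\gamma=b^\perp/2$ thus bounds the mean of the right side by $CK_0^{-c}+K^C/K_0\le CK^{-c}$. For $T>T_0$ we cover $[0,T]$ by at most $2T/T_0$ such intervals and use the Cauchy--Schwarz inequality. The time average of $|\tau(\gamma e^{-\Gamma t}b^\perp)|$ over $[0,T]$ is at most $K^C/K_0$ as well. This proves Eq.~(\ref{thmb}) for all $T$.

\section{Breakdown of the master equation for bounded $g$}\label{sec-fail}

We turn to Theorem 2. The sum of the exact quantities in Eq.~(\ref{thmc}) is bounded below by the probability of remaining in a single mode:
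\[
\sum_\kappa\tau(1_\kappa e^{iHt}1_\kappa e^{-iHt})\ge\frac1\Omega\sum_k|\langle k|e^{-iHt}|k\rangle|^2 .
\]
The long-time average of the term $k$ is $I_k=\sum_jw_{kj}^2$, where $w_{kj}$ is the weight of $|k\rangle$ in the eigenspace of the $j$th distinct eigenvalue $E_j$. The master equation terms in Eq.~(\ref{thmc}) add up to exactly $P$, because the twist average of a lattice sum is the integral over the zone. So we must show that
\begin{equation}
\Et\E\,\Omega^{-1}\sum_kI_k\ge c/(1+g).\label{ipr}
\end{equation}
Since $I_k\ge1/\Omega$, we may assume that $L$ exceeds any given constant.

Fix a large constant $N$ and put $\eta=C_*(\lambda^2+\Omega^{-1})$, with a constant $C_*\ge1$ to be chosen. For small $\lambda$ and large $L$ we have $\eta\le N^{-C}$. Call an energy in the band good if it is farther than $1/N$ from $\mathcal C$ and is not $(\eta,N)$-bad for $\beta=1$. We have $\delta_\eta\le1/C_*$. By Eqs.~(\ref{equi}) and (\ref{modes}), if first $N$ and then $C_*$ is large, on average at least half of the modes lie within $\eta$ of a good energy $E_0$.

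At $z=E_0+i\eta$, Eq.~(\ref{apriori}) bounds $\|Y_0\|_2$ and $\E u_0$ by a constant $C_1$ that does not depend on $C_*$. We require $C_*\ge4C_1$. For a mode with $|\varepsilon_k-E_0|\le\eta$, Eq.~(\ref{one}) with $\vartheta=0$ gives
\[
\im\E G_{kk}\ge\frac1{2\eta}-\frac{C_1\lambda^2}{\eta^2}\ge\frac1{4\eta}.
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
\im G_{kk}=\sum_j\frac{w_{kj}\,\eta}{(E_j-E_0)^2+\eta^2}\le I_k^{1/2}\Big(\frac{\operatorname{tr}\im G}{\eta}\Big)^{1/2}.
\]
Averaging gives $(4\eta)^{-2}\le\E I_k\cdot C_1\Omega/\eta$. Since $\Omega\eta=C_*(1+g)$, this is $\E I_k\ge c/(1+g)$, which proves Eq.~(\ref{ipr}) and Theorem 2. In physical terms, each mode overlaps with only about $1+g$ eigenstates, and so it never loses all memory of its initial occupation.

\section{Application: Kubo diffusion coefficient of small samples}\label{sec-diff}

In Ref.~\cite{BSG} the inversion of the rate matrix gave the diffusion coefficient
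\[
D_E=\overline{v^2}(E)/\Gamma(E),\qquad v=\partial\varepsilon/\partial k_1 .
\]
We show that the exact Kubo formula of a finite sample yields the same value. Let $w(E)$ be a smooth weight supported inside the band and away from $\mathcal C$. With a broadening equal to $\zeta\lambda^2$, define
\[
D(\zeta)=\int_0^\infty\dd t\,e^{-\zeta\lambda^2t}\,\tau\big(w(\varepsilon)\,v\,v(t)\big).
\]
The integral of $\partial_{k_1}1_{\{\varepsilon<E\}}$ over the zone vanishes, so $\bar v=0$ for any band. Eq.~(\ref{ME}) then gives $v_t=e^{-\Gamma t}v$.

We apply Eq.~(\ref{thma}) with $b$ and $\gamma$ equal to constant multiples of $v$ and $w(\varepsilon)v$, and take $\delta^{c/2}\le\zeta\le1$. The times beyond $\lambda^{-2}\delta^{-c}$ contribute at most $C\zeta^{-1}\exp(-\zeta\delta^{-c})$ to $\lambda^2D(\zeta)$. Thus $\lambda^2D(\zeta)$ equals $\tau(wv^2/(2\pi\rho+\zeta))$ up to a mean error $C\delta^c/\zeta$. On the support of $w$ the density $\rho$ is smooth and bounded below. Replacing the lattice sum by an integral, we obtain
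\begin{equation}
\lambda^2\,\Et\E\,\Big|D(\zeta)-\int\dd E\,w(E)\rho(E)D_E\Big|\le C\,\big(\zeta+\delta^c/\zeta\big).
\end{equation}
For $\zeta=\delta^{c/2}$ the right side vanishes with $\delta$. The energy dependence found in Ref.~\cite{BSG} for the cubic band is therefore asymptotically exact, in the sense of smooth energy averages. With a random twist it can be measured in any sample with $\Omega\gg\lambda^{-2}$ sites.

\section{Summary and Outlook}

We have proved the master equation for coarse grained occupation numbers in finite Anderson models with general analytic bands in $d\ge2$, with a power law error bound. For a random twist it holds exactly when the golden rule width is large compared with the level spacing. For every fixed twist it holds in a range of sizes far below the mean free path. In both cases the Kubo formula reproduces the diffusion coefficient of the rate equation.

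Several questions remain. We have not optimized the exponent $c$. Beyond the time $\lambda^{-2}\delta^{-c}$ our bound holds only on time average. We do not know whether $g\to\infty$ suffices for periodic boundary conditions. The twist enters the proof of Theorem 1 only through Eq.~(\ref{equi}), so a better lattice point estimate would improve that case at once. Correlated disorder, and the electron-phonon and electron-electron collision terms of Ref.~\cite{BSG}, are not covered here.

\appendix

\section{Geometry of the band}\label{app-geo}

We use the following standard properties of analytic functions on a compact connected manifold \cite{BM}. The set $\mathcal C$ of critical values is finite. The \L ojasiewicz inequality gives $|\nabla\varepsilon|\ge c\operatorname{dist}(\varepsilon,\mathcal C)^C$. An analytic function that does not vanish identically has modulus below $s$ on a set of volume at most $Cs^c$.

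At energies in the band whose distance from $\mathcal C$ is at least $1/N$, it follows that $N^{-C}\le\rho\le N^C$. For the lower bound, note that the energy surface contains a graph over a ball of radius $N^{-C}$. For $N$-smooth $\beta$, the derivatives of $\rho_\beta$ and $\bar\beta$ at these energies are bounded by $N^C$. Let $E_0$ be such an energy, and let $\im z>0$ and $|\re z-E_0|\le1/(2N)$. Regularity of the Cauchy transform of a locally Lipschitz density gives
\begin{equation}
|F^\infty(z)|\le N^C,\qquad|F^\infty(z)-F^\infty(E_0+i0)|\le N^C|z-E_0|^{1/2},\qquad\im F^\infty(E_0+i0)=\pi\rho(E_0).\label{Finf}
\end{equation}

Let $\varepsilon''$ be the Hessian, $\operatorname{adj}\varepsilon''$ its adjugate, and
\[
\mathcal D=\det\varepsilon''\cdot\nabla\varepsilon^{T}(\operatorname{adj}\varepsilon'')\nabla\varepsilon .
\]
Up to a sign, the second factor is $|\nabla\varepsilon|^{d+1}$ times the Gaussian curvature of the energy surface. The function $\mathcal D$ is analytic, and it is nonzero in a punctured neighbourhood of a nondegenerate extremum. Let $\psi_R\in[0,1]$ be a fixed smooth function of $R\mathcal D$ that vanishes for $|\mathcal D|\le1/R$ and equals one for $|\mathcal D|\ge2/R$. For measurable sets $\mathcal B$ of energies we then have
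\begin{equation}
\int(1-\psi_R)\,\dd k\le CR^{-c},\qquad\int_{\mathcal B}\rho\,\dd E\le C|\mathcal B|^c .\label{vol}
\end{equation}
The second bound follows by optimizing $CN^{-c}+N^C|\mathcal B|$ over $N$.

On the support of $\psi_R$, the gradient, the Hessian determinant and the curvature are at least $R^{-C}$ in modulus. For $N$-smooth $\beta$ and $t\ge0$, stationary phase \cite{EStein} gives
\begin{align}
\Big|\int\dd k\,\beta\psi_R\,e^{-it\varepsilon-ikx}\Big|&\le(NR)^C\begin{cases}(1+t)^{-d/2}&\text{for all }x,\\|x|^{-d-1}&\text{for }|x|\ge C(1+t),\end{cases}\label{disp}\\
|\rho_{\psi_Re^{ikx}}(E)|&\le R^C(1+|x|)^{-(d-1)/2}\qquad\text{for all }E.\label{curv}
\end{align}
The constants are polynomial in $R$ for the following reason. Cover the support by $R^C$ balls of radius $R^{-C}$, on each of which $|\nabla\varepsilon(k+q)-\nabla\varepsilon(k)|\ge R^{-C}|q|$. Squaring the integral over one ball and integrating by parts in $k$ gives the bound $(NR)^C\int\dd q\,(1+t|q|)^{-d-1}$, hence the first line of Eq.~(\ref{disp}). In the second line the phase is nonstationary. For Eq.~(\ref{curv}) one writes each piece of the surface as a graph and applies the same two arguments in $d-1$ variables.

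\section{Earlier Derivations and Related Results}\label{app-lit}

The related literature falls into three groups.

i) \emph{Expansions in the disorder.} Spohn \cite{Spohn} derived the linear Boltzmann equation for short kinetic times, and Erd\H os and Yau \cite{EY} for all kinetic times. Chen \cite{Chen} treated the lattice, and Chen and Sasaki \cite{CS} the homogeneous Fermi gas. Erd\H os, Salmhofer and Yau \cite{ESY} reached diffusive times. These works take the volume to infinity before the coupling goes to zero, and in that regime the validity of the kinetic equation is due to them. For nonlinear waves, the admissible relations between box size and coupling were studied by Deng and Hani \cite{DH}.

ii) \emph{Resolvent methods.} The work closest to ours in method is Ref.~\cite{BDH}, see also Ref.~\cite{Her}. Eqs.~(\ref{one}), (\ref{two}) and (\ref{grad}) follow its approach. It reaches diffusive scales in large volume, which we do not address. Concentration near the energy shell, of which Eq.~(\ref{shell}) is a version, goes back to Schlag, Shubin and Wolff \cite{SSW}. Recent preprints treat delocalization and level statistics on tori \cite{FV} and propose a proof of diffusion at fixed disorder \cite{Gao}.

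iii) \emph{Finite systems.} Altland and Gefen \cite{AG} distinguished the regimes in which the scattering rate lies above or below the level spacing. A weak disorder crossover that drifts with system size has been observed numerically in the three-dimensional Anderson model \cite{Tok}. Golden rule relaxation has been proved for perturbations by Wigner matrices \cite{EHRR}. These have of order $\Omega^2$ independent entries, whereas the Anderson model has only $\Omega$.

\end{document}
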